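\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}

\title{A short proof of the approximation bounds\\ for covering crossing biset-families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biset on an $n$-element set is a pair of subsets $S\subseteq S^+$, and a directed edge covers it
if the edge starts in $S$ and ends outside $S^+$. Nutov proved that a cheapest edge-cover of a
crossing biset-family can be approximated within $O(\log n)$. When the family and its co-family are
$k$-regular, he obtained ratio $O(\log\min\{\frac{n}{n-k},n-k\})$ if all boundaries $S^+\setminus S$
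have exactly $k$ nodes, and $O(\frac{n}{n-k}\log\frac{n}{n-k})$ if they have at most $k$.
The hard step of his proof is a purpose-built primal-dual algorithm. We replace it by a greedy
construction that ignores the costs. The construction finds $O(\frac{n}{n-k})$ nodes such that the
small bisets avoiding them lie in intersecting subfamilies, with no edge useful to more than three
of these. This gives a short proof of the whole theorem, with the single bound
$9+\log_2\frac{n}{n-k}$ for all crossing $k$-regular families.
\end{abstract}

\section{Introduction}

\subsection{Problem definition and main results}

Let $V$ be a set of $n$ nodes. A \emph{biset} on $V$ is a pair $\hat S=(S,S^+)$ with
$S\subseteq S^+\subseteq V$. Its \emph{inner part}, \emph{outer part}, \emph{boundary} and
\emph{co-set} are $S$, $S^+$, $S^+\setminus S$ and $S^*=V\setminus S^+$, and its \emph{co-biset} is
$(S^*,V\setminus S)$. Intersection, union and containment of bisets are taken in each coordinate.
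The \emph{size} of $\hat S$ is $|S|$, and $\hat S$ \emph{meets} or \emph{avoids} a node set if $S$
does. Members of a biset-family are always required to have a nonempty inner part and a nonempty
co-set. The co-bisets of the members form the \emph{co-family}.

\begin{definition}
Bisets $\hat X,\hat Y$ \emph{intersect} if $X\cap Y\ne\emptyset$; if not, they are \emph{disjoint}.
They \emph{cross} if they intersect and $X^*\cap Y^*\neq\emptyset$. Let $0\le k<n$. A biset-family is
\begin{itemize}
\item \emph{crossing} if it contains $\hat X\cap\hat Y$ and $\hat X\cup\hat Y$ whenever two of its
members $\hat X,\hat Y$ cross;
\item \emph{intersecting} if it contains them whenever $\hat X,\hat Y$ intersect;
\item \emph{$k$-regular} if it contains them whenever $\hat X,\hat Y$ intersect and $|X\cup Y|<n-k$.
\end{itemize}
\end{definition}

An edge $uv$ \emph{covers} $\hat S$ if $u\in S$ and $v\in S^*$. Our subject is the following problem,
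which we assume to be feasible, with $\F\neq\emptyset$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Biset-Family Edge-Cover}\\
\emph{Instance:} A digraph $(V,E)$, costs $c_e\ge0$ on its edges, and a family $\F$ of bisets on $V$.\\
\emph{Objective:} Cover every member of $\F$ by a set $J\subseteq E$ of least total cost.
\end{minipage}}
\end{center}

The inclusion-minimal members of $\F$ are its \emph{cores}, and $\nu(\F)$ is their
number.\footnote{In \cite{N14} containment is decided by inner parts first. Our bound in terms of
$\nu(\F)$ also holds for the resulting notion of core. It needs only that the inner part of each
member contains the inner part of a core.}
For a set $K$ of edges on $V$, not necessarily from $E$, the \emph{residual family} $\F^K$ consists
of the members that $K$ leaves uncovered. An edge covering $\hat X\cap\hat Y$ or $\hat X\cup\hat Y$
covers $\hat X$ or $\hat Y$, so $\F^K$ is crossing when $\F$ is. In that case
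\[
\F^K(u,v)=\{\hat S\in\F^K: u\in S,\ v\in S^*\}
\]
is closed under intersection and union. We access $\F$ through the oracle of \cite{N14}: given
$K,u,v$, it returns in polynomial time the smallest and the largest member of $\F^K(u,v)$, or reports
that there is none. Each core of $\F^K$ is the smallest member of some $\F^K(u,v)$. Hence there are
fewer than $n^2$ cores, and they can be listed in polynomial time.

Costs are measured against the linear program
\[
\tau(\F)=\min\Big\{\sum_{e\in E}c_ex_e \ :\ x\ge0,\ \
\sum_{e\text{ covers }\hat S}x_e\ge1\ \text{ for all }\hat S\in\F\Big\}.
\]
Clearly $\tau(\F')\le\tau(\F)$ for $\F'\subseteq\F$. We prove the main theorem of Nutov \cite{N14} in
the following form.

\begin{theorem}\label{t:main}
For a crossing family $\F$, an edge-cover of cost at most $\rho\cdot\tau(\F)$ can be computed in
polynomial time, with
\begin{itemize}
\item[(i)] $\rho=1+\log_2\nu(\F)=O(\log n)$ in general;
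\item[(ii)] $\rho=9+\log_2\min\{\frac{n}{n-k},\,n-k\}$ if $\F$ is $k$-regular and all its boundaries
have exactly $k$ nodes;
\item[(iii)] $\rho=9+\log_2\frac{n}{n-k}$ if $\F$ is $k$-regular.
\end{itemize}
\end{theorem}

Each part implies the corresponding part of \cite[Theorem~1.1]{N14}, where, as usual, a logarithm
inside $O(\cdot)$ is read as being at least $1$. There, parts (ii) and (iii) also require a
$k$-regular co-family, while part (iii) requires boundaries of at most $k$ nodes and has ratio
$O(\frac{n}{n-k}\log\frac{n}{n-k})$.

\subsection{Related work and applications}

The main application is raising the node-connectivity of a graph from $k$ to $k+1$ at minimum cost.
The bisets to be covered then form a crossing $k$-regular family with boundaries of $k$ nodes, and
the oracle is a maximum flow computation; see \cite{FJ,N14}. Further consequences, for
$k$-connected subgraphs, subset connectivity and $(S,T)$-connectivity, are derived in \cite{N14} from
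the statement of the theorem, so they carry over.

Part (i) is the easy part, and Section~\ref{s:one} only rearranges known ideas. Covering the members
that contain a single core goes back to Kortsarz and Nutov \cite{KN}. Fakcharoenphol and
Laekhanukit \cite{FL} showed that each edge serves only one core. The version for abstract families,
and the use of doubling, are in \cite{N14}.

The difficulty lies in the members of small size. In \cite{N14} they are treated by a theorem on
semi-intersecting families. Its proof modifies the primal-dual method, re-establishes complementary
slackness, and analyzes how the remaining cores meet the bisets produced by the run. Part (iii) then
takes a second run on the co-family and a hitting set argument. Nutov \cite{N18} later lowered the
ratio that part (iii) gives for subset connectivity to a single logarithm, so we do not claim the
order of our bound in (iii) as new.

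Recently Belgi and Nutov \cite{BN1} obtained the constant ratio $13/4$ under the original hypotheses
of part (ii). Their algorithm starts by invoking the same theorem on semi-intersecting families.
In \cite{BN2} they obtained constant ratios for the harder $k$-connected subgraph problem by another
route. It combines a structure theorem for fractional extreme points, rounding at tight bisets, and a
decomposition into balls of a metric that comes from a degree cover.

Our proof needs none of these tools. Its only outside ingredient is Frank's theorem on intersecting
families, which \cite{N14} uses as well. The new step is Theorem~\ref{t:areas}. It involves neither
costs nor linear programs, and it serves parts (ii) and (iii) at once. Some of its features have
precedents. Grouping small bisets into areas of bounded overlap, and charging an edge to the areas
that contain its tail, is the plan of \cite{BN2}; area restrictions appear earlier in \cite{N22}.
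Disjoint bisets like our cells arise in \cite{N14} as a by-product of the primal-dual run. An
uncrossing step close to Claim~\ref{c:block} is used in \cite{BN1} for boundaries of equal size.
What we add is that the cells can be chosen greedily, and that labelling each cell by the first node
of its co-set makes the overlap at most three. The price is larger constants than those of
\cite{N18,BN1}.

\section{Proof of Theorem~\ref{t:main}}

Throughout, $\F$ is a crossing family.

\subsection{Proof of part (i)}\label{s:one}

\begin{theorem}[Frank \cite{F99,F09}]\label{t:frank}
An intersecting biset-family $\mathcal S$ that is covered by $E$ has an edge-cover of cost
$\tau(\mathcal S)$. Such a cover can be found in polynomial time if the cores of $\mathcal S^J$ can be
computed in polynomial time for every $J\subseteq E$.
\end{theorem}

\begin{definition}
A subfamily of $\F$ is \emph{rooted} if it has the form $\{\hat S\in\F^K:t\in S^*\}$ or
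$\{\hat S\in\F^K:s\in S\}$, for a given edge set $K$ and a given node $t$ or $s$.
\end{definition}

For any $W\subseteq V$, the condition $S\subseteq W$ can be imposed by putting into $K$ all edges on
$V$ with tail outside $W$.

\begin{lemma}\label{l:round}
Suppose we are given rooted subfamilies $\F_1,\dots,\F_p$ such that each edge covers members of at
most $\Delta$ of them. Then all of them can be covered in polynomial time at total cost at most
$\Delta\cdot\tau(\F)$.
\end{lemma}

\begin{proof}
A rooted family of the first form is intersecting, as any two intersecting members cross. For the
second form the co-family is intersecting, and we cover it with the edges reversed. In both cases the
oracle supplies the required cores, so Theorem~\ref{t:frank} covers $\F_i$ at cost $\tau(\F_i)$.
Let $x$ attain $\tau(\F)$. Its restriction to the edges that cover some member of $\F_i$ is feasible
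for $\F_i$. Summing over $i$ gives $\sum_i\tau(\F_i)\le\Delta\cdot\tau(\F)$.
\end{proof}

\begin{lemma}\label{l:double}
One can compute in polynomial time a set $J\subseteq E$ of cost at most $\tau(\F)$ such that every
member of $\F^J$ contains two disjoint members of $\F$.
\end{lemma}

\begin{proof}
A member crosses a core exactly when it contains that core, since the intersection of two crossing
members is a member. For a core $\hat C$, let $\F_C$ consist of the members that contain no other
core. Then $\F_C=\F^K$, where $K$ is the union of $D\times D^*$ over the cores $\hat D\neq\hat C$.
All members of $\F_C$ contain $\hat C$, so $\F_C$ is rooted.

If one edge covers $\hat X\in\F_C$ and $\hat Y\in\F_D$, then $\hat X\cap\hat Y$ is a member. It
contains a core, which must equal both $\hat C$ and $\hat D$. So Lemma~\ref{l:round} applies to the
families $\F_C$ with $\Delta=1$. A member $\hat S$ that stays uncovered contains two distinct cores.
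They do not cross, and both co-sets contain $S^*$, so they are disjoint.
\end{proof}

Let $\mu(\F)$ be the largest number of pairwise disjoint members contained in a single member.

\begin{corollary}\label{c:mu}
An edge-cover of $\F$ of cost at most $(1+\lfloor\log_2\mu(\F)\rfloor)\cdot\tau(\F)$ can be computed
in polynomial time.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:double} to the current residual family until that family is empty. Each round
costs at most $\tau(\F)$. By induction, a member that survives $i$ rounds contains $2^i$ pairwise
disjoint members of $\F$, and so $2^i\le\mu(\F)$.
\end{proof}

Disjoint members contain distinct cores. Hence $\mu(\F)\le\nu(\F)$, and part (i) follows.

\subsection{Proof of parts (ii) and (iii)}

Put $q=(n-k)/12$, not necessarily an integer, and call a member \emph{small} if its size is at
most $q$. The next theorem is proved in Section~\ref{s:areas}.

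\begin{theorem}\label{t:areas}
If $\F$ is $k$-regular, one can compute in polynomial time a set $R\subseteq V$ with $|R|\le n/q$ and
sets $W_t\subseteq V$, one for each $t\in V$, with the following properties.
\begin{description}
\item[Property 1:] Each small member $\hat X$ that avoids $R$ satisfies $X\subseteq W_t$ and
$t\in X^*$ for some $t$.
\item[Property 2:] No node lies in more than three of the sets $W_t$.
\end{description}
\end{theorem}

Consider the rooted families $\{\hat S\in\F:S\subseteq W_t,\ t\in S^*\}$. An edge that covers a member
of such a family has its tail in $W_t$. By Property~2 and Lemma~\ref{l:round}, we can cover them all
by a set $J$ of cost at most $3\tau(\F)$. By Property~1, each member of $\F^J$ meets $R$ or has size
greater than $q$, so $\mu(\F^J)\le|R|+n/q\le 24n/(n-k)$. Covering $\F^J$ by Corollary~\ref{c:mu}
gives the ratio
\[
3+1+\log_2\frac{24n}{n-k}\ <\ 9+\log_2\frac{n}{n-k}.
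\]
This proves part (iii).

If all boundaries have $k$ nodes, then every member has size less than $n-k$, so $\mu(\F)<n-k$.
Corollary~\ref{c:mu} alone then gives ratio $1+\log_2(n-k)$. Taking the cheaper of the two covers
proves part (ii).

\section{Proof of Theorem~\ref{t:areas}}\label{s:areas}

By $k$-regularity, the intersection and union of two intersecting members $\hat X,\hat Y$ are members
whenever $|X\cup Y|<12q$.

We choose a sequence of members, called \emph{cells}. The next cell is any inclusion-maximal biset
among the members that have size at most $2q$ and are disjoint from all earlier cells. We stop when
no such member exists. Thus the cells are pairwise disjoint, and every small member intersects a
cell. A cell is \emph{big} if its size exceeds $q$.

Fix a linear order on $V$. For each cell $\hat U$, let $t_U$ be the \emph{first} node of $U^*$.

\begin{claim}\label{c:block}
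For each big cell $\hat U$ there is a node $r_U\notin U$ that lies in the inner part of every member of
\[
\Y_U=\{\hat Y\in\F:\ \hat U\subseteq\hat Y,\ \ t_U\in Y^+,\ \ |Y|\le6q\}.
\]
\end{claim}

\begin{proof}
If $\Y_U$ is empty, take $r_U=t_U$. Otherwise let $\hat Y\in\Y_U$ have minimum size. For any
$\hat Z\in\Y_U$ we have $|Y\cup Z|\le12q-|U|<12q$. Hence $\hat Y\cap\hat Z\in\Y_U$, and $Y\subseteq Z$
by minimality. Since $t_U\in Y^+\setminus U^+$, the biset $\hat Y$ properly contains $\hat U$. So $Y=U$
would contradict the maximality of $\hat U$, and any $r_U\in Y\setminus U$ will do.
\end{proof}

Let $R$ consist of the nodes $r_U$ of the big cells. These cells are disjoint, so $|R|\le n/q$.
\emph{Assign} each small member to the earliest cell that it intersects.

\begin{claim}\label{c:assign}
Let $\hat X$ be assigned to $\hat U$. If $\hat U$ is not big, then $\hat X\subseteq\hat U$, and in
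particular $t_U\in X^*$. If $\hat U$ is big, then $t_U\in X^*$ or $r_U\in X$.
\end{claim}

\begin{proof}
The union $\hat X\cup\hat U$ is a member of size at most $3q$, and it is disjoint from all cells
before $\hat U$. If $\hat U$ is not big, the union has size at most $2q$, so it equals $\hat U$ by
maximality. If $\hat U$ is big and $t_U\in X^+$, the union belongs to $\Y_U$, so $r_U\in X$.
\end{proof}

Give each small member that avoids $R$ the \emph{label} $t_U$, where $\hat U$ is the cell to which it
is assigned. Let $W_t$ be the union of the inner parts of the members labelled $t$.
Claim~\ref{c:assign} gives Property~1, and the next claim is Property~2.

\begin{claim}\label{c:three}
The labelled members whose inner parts contain a given node $v$ carry at most three different labels.
\end{claim}

\begin{proof}
Those assigned to a cell that is not big are contained in that cell. Only one cell has $v$ in its
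inner part, so they account for at most one label.

Among those assigned to big cells, let $\hat X$ have the earliest label, and let $\hat U$ be its
cell. Suppose that another one, $\hat X'$ with big cell $\hat U'$, has a different label. Then $t_U$
precedes the first node of the co-set of $\hat U'$, so $t_U$ lies in the outer part of $\hat U'$.
Consecutive bisets in the sequence $\hat U,\hat X,\hat X',\hat U'$ intersect, and their sizes add up
to at most $6q$. Hence their union is a member, and it belongs to $\Y_U$. By Claim~\ref{c:block},
\[
r_U\in X\cup X'\cup U'.
\]
Both $\hat X$ and $\hat X'$ avoid $R$, so $r_U\in U'$. As the cells are disjoint, this determines
$\hat U'$. Thus big cells account for at most two labels.
\end{proof}

It remains to carry out the construction with the oracle.

\begin{lemma}\label{l:search}
Given $P,Q,W\subseteq V$ with $P\ne\emptyset$, one can find in polynomial time a member $\hat S$ of
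minimum size subject to $P\subseteq S\subseteq W$ and $Q\subseteq S^+$, or decide that none exists.
\end{lemma}

\begin{proof}
Fix $u\in P$, and try each $t\in V$ as a node of $S^*$. For $K=\{uw:w\in Q\}\cup\{wt:w\notin W\}$, the
family $\F^K(u,t)$ consists of the members with $u\in S\subseteq W$, $Q\subseteq S^+$ and $t\in S^*$.
A solution with $t\in S^*$ exists exactly when the largest of these has $P$ in its inner part. Remove
nodes from $W$ one at a time, as long as this test still succeeds. We end with a solution whose inner
part is inclusion-minimal. It has minimum size for this $t$, because the solutions with $t\in S^*$
are closed under intersection. Return the best result over all $t$.
\end{proof}

To find a cell, let $W$ be the set of nodes outside the inner parts of the earlier cells. Get an
initial candidate $\hat U$ from the queries $P=\{v\}$, $Q=\emptyset$. Then enlarge it, at most $2n$
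times, by trying to add one node to $P=U$ or to $Q=U^+$ while keeping the size at most $2q$.
The node $r_U$ comes from the query $P=U$, $Q=U^+\cup\{t_U\}$, $W=V$. Finally, $v\in W_t$ exactly when,
for some cell $\hat U$ with $t_U=t$ and some $u\in U$, there is a small member that has $u,v$ in its
inner part, avoids $R$, and is disjoint from the cells before $\hat U$. This is again a query of
Lemma~\ref{l:search}. Theorem~\ref{t:areas} is proved, and with it Theorem~\ref{t:main}.

\section{Concluding remarks and open problems}

When all boundaries have $k$ nodes, the same cells also give a constant ratio. This is not needed for
Theorem~\ref{t:main}, and the constant is much worse than that of Belgi and Nutov \cite{BN1}. We
include it because only one more count is required.

\begin{proposition}
Part (ii) of Theorem~\ref{t:main} holds with $\rho=27$.
\end{proposition}

\begin{proof}
For a big cell $\hat U$, let $A_U$ be the union of the inner parts of the members that contain
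$\hat U$ and have size at most $3q$. It can be computed by Lemma~\ref{l:search}. A small member
$\hat X$ assigned to $\hat U$ has $X\subseteq A_U$, as witnessed by $\hat X\cup\hat U$. By
Claim~\ref{c:assign}, every small member therefore lies in one of the following rooted families:
\begin{itemize}
\item $\{\hat S\in\F:S\subseteq U,\ t_U\in S^*\}$, for a cell $\hat U$ that is not big;
\item $\{\hat S\in\F:S\subseteq A_U,\ t_U\in S^*\}$ or $\{\hat S\in\F:S\subseteq A_U,\ r_U\in S\}$,
for a big cell $\hat U$.
\end{itemize}
Suppose a node $v$ lies in $j\ge1$ of the sets $A_U$, witnessed by members $\hat Y_1,\dots,\hat Y_j$.
These all have $v$ in their inner parts and have size at most $3q$. By $k$-regularity, the
intersection of any nonempty collection of them is a member, so its outer part has exactly $k$ more
nodes than its inner part. Inclusion--exclusion gives $|\bigcup_iY_i^+|=|\bigcup_iY_i|+k$, and thus
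$|\bigcup_iY_i|\le n-k=12q$. This union contains the inner parts of $j$ big cells, so $j\le11$.

Lemma~\ref{l:round} with $\Delta=1+2\cdot11$ now covers all small members at cost at most
$23\tau(\F)$. The remaining members have sizes strictly between $q$ and $12q$. Their family therefore
has $\mu\le11$, and Corollary~\ref{c:mu} covers it at cost at most $4\tau(\F)$.
\end{proof}

We do not know whether a constant ratio is possible under the hypothesis of part (iii). Every family
is $(n-1)$-regular, so this is the same as asking for a constant ratio for all crossing families.

\end{document}
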